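\documentclass[onecolumn,superscriptaddress,prl,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\est}{\psi_{\rm est}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Learning Pure Quantum States at the Collective Limit up to a Cubic Gap
using Sequential Single-Shot Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how closely sequential single-shot measurements can approach the
ultimate accuracy of pure-state learning. For $N$ copies in dimension $d$, the
best collective measurement has mean infidelity $\epsilon_0=(d-1)/(N+d)$. We
give a method that measures each copy once, in an adaptively chosen basis, and
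prove that it attains $\epsilon_0+O(\epsilon_0^3)$. The gain comes from a
feedback rule that makes later outcomes cancel the squeezing which earlier
outcomes leave in the likelihood. We also prove that every sequential method
loses at least a constant times $\epsilon_0^3$. Both bounds hold for all
$N\ge d\ge2$ with universal constants. Consequently, once $N$ exceeds a
constant times $d^2$, one additional copy makes up for the absence of quantum
memory.
\end{abstract}

\maketitle

{\em Introduction.}---Feedback from measurement outcomes is now a common tool
for learning quantum states~\cite{Mahler,Kravtsov,Ferrie,Lumbreras}. In
single-shot measurement learning (SSML)~\cite{Lee2018}, the copies are detected
one at a time, and each outcome may change the next setting. Lee {\em et
al.}~\cite{Lee2020} realized SSML with photonic qubits and observed an
infidelity of $O(N^{-0.983})$ for $N$ copies. The benchmark for such methods is
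the best collective measurement on all the copies. For a uniformly random pure
state in dimension $d$, its mean infidelity
is~\cite{Massar,Hayashi,Bruss}
\begin{equation}
\epsilon_0=\frac{d-1}{N+d}.
\end{equation}

Single-copy measurements are known to reach the leading term of $\epsilon_0$
as $N\to\infty$ at fixed $d$~\cite{Hayashi,Gill,Bagan,Girotti}. The most
precise rate that we know of is due to Vargas {\em et al.}~\cite{Vargas}. Their
asymptotic analysis gives $(d-1)/N$ with a relative correction of order
$(d^2/N)^{2/3}$ for $N\gg d^2$. These results leave room for the number of
copies saved by a collective measurement to grow without bound. Already in
1998, Hayashi~\cite{Hayashi} asked whether the agreement between separate and
collective measurements extends to second order.

We show that the optimal mean infidelity of sequential single-shot learning is
$\epsilon_0+\Theta(\epsilon_0^3)$, uniformly in $N\ge d\ge2$. The relative
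correction is therefore of order $(d/N)^2$. It vanishes as soon as $N\gg d$,
and its order cannot be improved. The upper bound is attained by projective
measurements and an explicit estimator. For qubits, each shot needs only a
tunable unitary and a two-outcome detection, as in Ref.~\cite{Lee2020}. The
lower bound comes from the zeros that the first few outcomes leave in the
likelihood. This work is theoretical, and the measurements are assumed to be
ideal.

{\em Method.}---A {\em sequential} method receives $N$ copies of a unit vector
$\psi\in\mathbb{C}^d$ and measures each copy before the next arrives. It keeps
only classical data, on which the next measurement (any POVM) may depend. Its
mean infidelity is $\epsilon=\E[1-|\ip{\est}{\psi}|^2]$, where $\est$ is the
output and $\psi$ is Haar random. Applying one Haar-random unitary to all copies
and undoing it on $\est$ makes $\epsilon$ the expected infidelity for every
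input. Our results thus also hold in the worst case.

We write $m=d-1$ and $\Pi_u=\openone-\proj{u}$. The Euclidean norm is
$|\cdot|$ and the operator norm is $\|\cdot\|$. If a shot finds the basis vector
$\phi$, we record $\xi=\sqrt d\,\phi$. The symbol $zz^T$ denotes the antilinear
map $a\mapsto z\ip{a}{z}$, which in an orthonormal basis is represented by the
complex symmetric matrix $zz^T$.

The copies are split into blocks $A$, $B$, and $C$ of sizes $n$, $n$, and
$N-2n$. Here $n=\lfloor N/(4K+2)\rfloor$, and $K$ is the universal constant of
Lemma~\ref{lem:AB}. Put $\kappa=d/n$. To {\em expand} a block around a unit
vector $\chi$ means to compute, from its outcomes $\xi_t$,
\begin{equation}
z_t=\frac{\Pi_\chi\xi_t}{\ip{\chi}{\xi_t}}\,
\one\big(|\ip{\chi}{\xi_t}|^2\ge\kappa\big),\qquad
s=\sum_t z_t,\qquad Q=\sum_t z_tz_t^T .
\label{eq:expand}
\end{equation}
Up to the cutoff, $s$ and $Q$ are the linear and quadratic coefficients of the
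logarithm of the likelihood amplitude at $\chi$. Thus $s$ describes a
displacement and $Q$ a squeezing. The method has two feedback rules.

[{\bf F.1}] {\em Avoid outcomes that are nearly orthogonal to the estimate.}
Blocks $A$ and $B$ are run independently, each from a fixed initial estimate.
If the current estimate is $u$, measure in a Haar-random basis $\{\phi_j\}$
conditioned on $\min_j|\ip{u}{\phi_j}|^2\ge1/(2d)$. With $P=\proj u$,
$\Pi=\Pi_u$, and $\Xi=\proj\xi$, compute
\begin{equation}
\Gamma=\hat FP-(1-\hat F)\Pi+\frac{P\Xi\Pi+\Pi\Xi P}{\beta_1}
+\frac{\Pi\Xi\Pi-\beta_1\hat F\Pi}{\beta_2},\qquad
\hat F=\frac{m}{vd}\big(|\ip u\xi|^2-\beta_1\big),
\label{eq:Gamma}
\end{equation}
where $v=m/[4(d+1)]$, $\beta_1=1-v/m$, and $\beta_2=(m^2+v)/(md)$. The next
estimate is a top eigenvector of the sum of the matrices $\Gamma$ obtained so
far in the block.

Let $u_A$ and $u_B$ be the final estimates, with phases such that
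$\ip{u_A}{u_B}\ge0$. We expand $A$ around $u_B$, and expand $B$ and $C$ around
$u_A$. The squeezing left by the first two blocks is
$Y_0=Q_B+\Pi_{u_A}Q_A\Pi_{u_A}$.

To remove it, we use a random basis $\mathcal B(S)$, defined for every
symmetric matrix $S$ on $u_A^\perp\cong\mathbb C^m$ with $\|S\|\le1$. Take the
Takagi factorization $S=V\operatorname{diag}(\cos2\vartheta_l)V^T$ with $V$
unitary, and set $V_\pm=V\operatorname{diag}(e^{\pm i\vartheta_l})$. Let
$e_1,\dots,e_d\in\mathbb R^m$ be a regular simplex,
$e_j\cdot e_k=d\delta_{jk}-1$. Then $\mathcal B(S)$ consists of the orthonormal
vectors
\begin{equation}
\phi_j=(u_A+V_\pm Oe_j)/\sqrt d ,
\label{eq:basis}
\end{equation}
where the sign is uniformly random and $O$ is a Haar-random real orthogonal
matrix. Both are drawn afresh for each shot.

[{\bf F.2}] {\em Cancel the squeezing.} Block $C$ is divided into rounds
$j=1,\dots,J$. If $R$ copies remain, the next round takes
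$L_j=\lceil R/2\rceil$ of them when $R>d$, and all of them otherwise. Round $j$
measures in $\mathcal B(S_j)$, where
\begin{equation}
S_j=-\frac{Y_{j-1}}{L_j}\,\one\big(\|Y_{j-1}\|\le L_j\big),\qquad
Y_j=\sum_{t\in\text{round }j}z_tz_t^T-L_jS_j .
\label{eq:feedback}
\end{equation}
After the last round, the learned state is
\begin{equation}
\est\propto u_A+b,\qquad
Nb=s_B+s_C+\Pi_{u_A}\big[nu_B+s_A-Q_A(u_A)\big].
\label{eq:est}
\end{equation}

Several ingredients have precedents. Measuring in bases unbiased to a
preliminary estimate appears in Refs.~\cite{Gill,Bagan}, and $\mathcal B(0)$ is
a Fisher-symmetric measurement~\cite{Li}. Equation~(\ref{eq:Gamma}) is a
linear-inversion estimator in the spirit of Ref.~\cite{Guta}. Exchanging
estimates between two blocks is known as cross-fitting~\cite{Schick}. In
classical statistics, Efron~\cite{Efron} related second-order loss to
fluctuations of the observed information, and Lane~\cite{Lane} steered that
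information by adaptive design. Rule [{\bf F.2}] applies a similar idea to $Q$.

{\em Analysis.}---Our result is the following.

\begin{theorem}
There are universal constants $c_1,c_2>0$ such that, for all $N\ge d\ge2$,
\begin{enumerate}
\item[(a)] some sequential method with projective measurements has
$\epsilon\le\epsilon_0+c_2\epsilon_0^3$;
\item[(b)] every sequential method has $\epsilon\ge\epsilon_0+c_1\epsilon_0^3$.
\end{enumerate}
Part (b) holds even if only the first $\lceil d/18\rceil$ copies are measured
sequentially and the others are measured collectively.
\end{theorem}

Both parts start from an exact formula for $\epsilon-\epsilon_0$. Every POVM
can be refined to rank one without changing the output. The record $\omega$ of
a method then has density $|f_\omega(\psi)|^2$ with respect to a measure $\nu$
that does not depend on $\psi$. Here $f=f_\omega$ is a homogeneous polynomial of
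degree $N$, and each copy that is measured alone contributes a linear factor.
For our method, $f=\prod_t\ip{\xi_t}{\psi}$.

Fix $\omega$ and take orthonormal coordinates $\psi_0,\dots,\psi_m$ with
$\psi_0=\ip{\est}{\psi}$. Write $f=\sum_{k=0}^Nf_k$, where $f_k$ has total
degree $k$ in $\psi_1,\dots,\psi_m$. Let $[f]=\int|f|^2d\psi$, with $d\psi$ the
Haar probability measure, and define
\begin{equation}
p_k=\int[f_{\omega,k}]\,\nu(d\omega),\qquad D=\sum_kkp_k .
\end{equation}

\begin{lemma}\label{lem:id}
For any measurement, the infidelity is distributed as the mixture
$\sum_kp_k\,{\rm Beta}(m+k,N-k+1)$. Hence
\begin{equation}
\epsilon=\epsilon_0+\frac{D}{N+d}.
\label{eq:id}
\end{equation}
If $f=\prod_{t=1}^N\ip{\xi_t}{\psi}$, then
\begin{equation}
D=\frac{\E|\Pi_{\est}g|^2}{N+m},\qquad
g=\sum_{t=1}^N\frac{\xi_t}{\ip{\psi}{\xi_t}} .
\label{eq:score}
\end{equation}
\end{lemma}

\begin{proof}
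Distinct monomials $\psi^\alpha$ are orthogonal, also after weighting by any
function of the moduli $|\psi_j|$, and $[\psi^\alpha]=m!\,\alpha!/(|\alpha|+m)!$.
Under the weight $|\psi^\alpha|^2$, the vector $(|\psi_j|^2)_j$ has the
Dirichlet law with parameters $\alpha_j+1$. This gives the mixture, whose mean
is Eq.~(\ref{eq:id}). For $f=\sum_\alpha f^{(\alpha)}\psi^\alpha$, the same norm
formula gives
\begin{equation}
[\partial_jf]=(N+m)\sum_\alpha\alpha_j\,[f^{(\alpha)}\psi^\alpha].
\label{eq:deriv}
\end{equation}
Sum over $j\ge1$, integrate over $\omega$, and use $|\partial_jf|=|f||g_j|$.
\end{proof}

{\em Accuracy of the method.}---We prove (a). The notation $\lesssim$ and
$O(\cdot)$ hides universal constants, which may depend on the order $p$ of a
moment. We write $\|X\|_p=(\E|X|^p)^{1/p}$, using the operator norm when $X$ is
a matrix. If $n<256d$, then $\epsilon_0\gtrsim1$ and (a) holds for any method.
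We therefore assume $\kappa\le4^{-4}$. Then $N\lesssim n$ and
$\kappa\lesssim\epsilon_0$, so by Lemma~\ref{lem:id} it suffices to show that
\begin{equation}
\|\Pi_{\est}g\|_2\lesssim N\kappa^{3/2}\quad\text{for every fixed }\psi .
\label{eq:goal}
\end{equation}

Let $\E_t$ denote expectation given everything before shot $t$. We use two
standard bounds for martingale differences $X_1,\dots,X_L$. For vectors and
$p\ge2$, Burkholder's Hilbert-space inequality~\cite{Burkholder} and
Minkowski's inequality give
\begin{equation}
\Big\|\sum_tX_t\Big\|_p\lesssim\Big(\sum_t\|X_t\|_p^2\Big)^{1/2}.
\label{eq:M1}
\end{equation}
For matrices of size at most $d$, suppose that $\langle a|X_t|a'\rangle$ is
conditionally subexponential, with a universal constant, for all unit $a,a'$.
Then
\begin{equation}
\Big\|\sum_tX_t\Big\|_p\lesssim\sqrt{Ld}+d .
\label{eq:M2}
\end{equation}
Indeed, by Bernstein's inequality a given matrix element of the sum is
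$O(\sqrt{Lx}+x)$ except with probability $4e^{-x}$. The norm is at most twice
the maximum over $a,a'$ in a $1/4$-net with at most $9^{2d}$
points~\cite{Vershynin}, and a union bound gives Eq.~(\ref{eq:M2}).

We first study rule [{\bf F.1}]. When the estimate is $u$, the outcome has law
$|\ip\psi\xi|^2\mu_u(d\xi)$. Here $\mu_u$ is the law of $\sqrt d\,\phi_1$, and
$\int\Xi\,d\mu_u=\openone$. Let $\sigma$ be the uniform law on the sphere
$|\xi|^2=d$, and put $x=|\ip u\xi|^2$.

The squared overlaps of $u$ with a Haar basis are uniform on the probability
simplex. The conditioning shrinks this simplex by a factor $1/2$ about its
center. Thus $x$ under $\mu_u$ is distributed as $(1+x)/2$ under $\sigma$, and
it has mean $1$ and variance $v$. Both measures are invariant under unitaries
that preserve the line of $u$. Hence, on the support of $\mu_u$, where
$x\ge1/2$,
\begin{equation}
\frac{d\mu_u}{d\sigma}=2\Big(\frac{d+1-2x}{d-x}\Big)^{d-2}\le2\sqrt e<4 .
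\label{eq:dom}
\end{equation}
With $\rho=\proj\psi$ and $F=|\ip u\psi|^2$, the same invariance gives
\begin{equation*}
\E_tx=\beta_1+\frac{vd}{m}F,\qquad
\E_t\Pi\Xi P=\beta_1\Pi\rho P,\qquad
\E_t\Pi\Xi\Pi=\beta_2\big[\Pi\rho\Pi+(1-F)\Pi\big]+\beta_1F\Pi .
\end{equation*}
Therefore $\E_t\Gamma=\rho$. The numbers $\beta_1$, $\beta_2$, and $vd/m$ are at
least $1/6$. By Eq.~(\ref{eq:dom}) and the Cauchy--Schwarz inequality, the
overlaps $\ip a\xi$ of an outcome with unit vectors are uniformly subgaussian.
So Eq.~(\ref{eq:M2}) applies to the differences $\Gamma-\rho$. Since $\rho$ has
spectral gap $1$, the estimate $u_t$ used for shot $t$ of a block satisfies
\begin{equation}
\|\dist(u_t,\psi)\|_p\lesssim\delta_t:=\min\{1,\sqrt{d/t}\},\qquad
1\le t\le n+1,
\label{eq:pilot}
\end{equation}
where $\dist(u,\psi)=\min_\varphi|e^{i\varphi}u-\psi|$ and $u_{n+1}$ is the
final estimate. We note that
\begin{equation}
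\sum_{t\le n}\delta_t\le2n\sqrt\kappa,\qquad
\sum_{t\le n}\delta_t^4\le2d=2n\kappa .
\label{eq:sums}
\end{equation}

The next lemma controls the small denominators in Eq.~(\ref{eq:expand}).

\begin{lemma}\label{lem:int}
Let $\chi$ be a unit vector, $y=\ip\chi\xi$, and $\Delta=\dist(u,\chi)$. Let
$H=e^{|\ip{a_0}\xi|^2/4}\prod_{j=1}^8(1+|\ip{a_j}\xi|)$, where all $|a_j|\le1$
and $a_0\perp\chi$. Then, for every measurable $G\ge0$,
\begin{equation*}
\int H\,d\mu_u\lesssim1,\qquad
\int_{|y|\le1/4}H\,G(|y|^2)\,d\mu_u\lesssim\Delta^{12}\int_0^{1/16}G(x)\,dx .
\end{equation*}
\end{lemma}

\begin{proof}
Choose the phase of $u$ so that $|u-\chi|=\Delta$. On the support of $\mu_u$,
the condition $|y|\le1/4$ forces $|\ip{u-\chi}\xi|\ge2/5$. We may therefore
insert the factor $(\frac52|\ip{u-\chi}\xi|)^{12}$ in the second integral. Then
we replace $\mu_u$ by $4\sigma$ in both integrals. Under $\sigma$, the density
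of $|y|^2$ is at most $1$. Given $y$, the vector $\Pi_\chi\xi$ is uniform on a
sphere of radius at most $\sqrt d$ in $\mathbb C^m$. The conditional mean of
$|\ip a\xi|^{2k}$ is thus at most $2\,k!$ for unit $a\perp\chi$. H\"older's
inequality gives both claims.
\end{proof}

Suppose that a block is expanded around $\chi$, and write $\psi=c(\chi+w)$ with
$w\perp\chi$. We define the transverse score $T$ of the block and its remainder
$r$ by
\begin{equation}
T=\sum_t\frac{\Pi_\chi\xi_t}{\ip{\chi+w}{\xi_t}}=s-Q(w)+r .
\label{eq:T}
\end{equation}
The norms of $w$, $s$, $Q$, and $r$ do not depend on the phases of $\chi$ and
$\psi$.

\begin{lemma}\label{lem:AB}
Expand a block of $n$ shots of rule {\rm[{\bf F.1}]} around a fixed $\chi$ with
$|w|\le\kappa^{1/4}$. Let $\preceq$ mean $\lesssim$ up to a fixed power of
$\Lambda=1+|w|/\sqrt\kappa$. There is a universal $K$ such that
\begin{equation*}
\|r\|_2\preceq n\kappa^{3/2},\qquad \|s\|_6\preceq n\sqrt\kappa,\qquad
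\Pr(\|Q\|>Kn)\le\kappa^9 .
\end{equation*}
\end{lemma}

\begin{proof}
Put $\ell=\ln(1/\kappa)$ and $\Delta_t=\dist(u_t,\chi)$. Since
$\sqrt\kappa\le\delta_t$ for $t\le n$, Eq.~(\ref{eq:pilot}) gives
$\|\Delta_t\|_p\preceq\delta_t$. For shot $t$, write $y=\ip\chi\xi$ and
$\eta=\ip w\xi$. Let $\one_>$ be the indicator of $|y|^2\ge\kappa$, and
$\one_<=1-\one_>$. The outcome has density $|c|^2|y+\eta|^2$ with respect to
$\mu=\mu_{u_t}$, where $|c|\le1$. Its contribution to $r$ is
\begin{equation*}
r_t=\frac{\Pi_\chi\xi}{y+\eta}\Big(\frac{\eta^2}{y^2}\one_>+\one_<\Big).
\end{equation*}
The density cancels the pole at $y+\eta=0$, and Lemma~\ref{lem:int} gives
\begin{equation}
\E_t|r_t|^2\le d\int\Big(\frac{|\eta|^4}{|y|^4}\one_>+\one_<\Big)d\mu
\preceq d\,(\kappa^2+\kappa\Delta_t^{12}).
\label{eq:var}
\end{equation}

For the mean, take a unit $a\perp\chi$ and put $h(y)=\bar yy^{-2}\one_>$. Then
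\begin{equation*}
\ip{a}{\E_tr_t}=|c|^2\int\ip a\xi\Big[\eta^2h(y)
+\frac{\eta^2\bar\eta}{y^2}\one_>+(\bar y+\bar\eta)\one_<\Big]d\mu .
\end{equation*}
By Lemma~\ref{lem:int}, the second term is $O(|w|^3(1+\ell\Delta_t^{12}))$ and
the third is $O((\sqrt\kappa+|w|)\kappa\Delta_t^{12})$.

For the first term, choose the phase of $u_t$ so that $|u_t-\chi|=\Delta_t$.
Put $y_0=\ip{u_t}\xi$ and $\eta_0=\ip w{\Pi_{u_t}\xi}$. The integral of
$\ip a\xi\,\eta_0^2h(y_0)$ vanishes, because $\mu$ is invariant under a phase
rotation of $\Pi_{u_t}\xi$. On the support of $\mu$ we have $|y_0|^2\ge1/2$, and
\begin{equation*}
|\eta-\eta_0|\le|w|\Delta_t|y_0|,\qquad
|h(y)-h(y_0)|\lesssim|\ip{\chi-u_t}\xi|\,(1+|y|^{-1}).
\end{equation*}
The last bound holds because $h$ is Lipschitz on $|y|\ge1/4$, while
$|y-y_0|\ge2/5$ elsewhere. By Lemma~\ref{lem:int}, the first term is therefore
$O(|w|^2\Delta_t)$. Using $\sqrt\kappa\,\ell\lesssim1$ and $\Delta_t\le\sqrt2$,
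we obtain
\begin{equation}
|\E_tr_t|\preceq\kappa\Delta_t+\kappa^{3/2}.
\label{eq:mean}
\end{equation}
By Eq.~(\ref{eq:sums}), the expectations of Eq.~(\ref{eq:var}) sum to
$\preceq n^2\kappa^3$, and the $L^2$ norms of Eq.~(\ref{eq:mean}) sum to
$\preceq n\kappa^{3/2}$. Equation~(\ref{eq:M1}) now gives the bound on $r$.

For $s$, take conditional means in one term of Eq.~(\ref{eq:T}):
\begin{equation*}
\E_tz_t=|c|^2w+\E_t\big[z_t\ip w{z_t}\big]-\E_tr_t .
\end{equation*}
The component of the middle term along $a$ is at most
$\int|\ip a\xi||\eta|(1+|\eta|/\sqrt\kappa)^2d\mu\preceq\sqrt\kappa$. Hence
$|\E_tz_t|\preceq\sqrt\kappa$. Also,
\begin{equation*}
\E_t|z_t|^6\le d^3\int(1+|\eta|/\sqrt\kappa)^2|y|^{-4}\one_>\,d\mu
\preceq d^3(1+\Delta_t^{12}/\kappa).
\end{equation*}
Thus $\sum_t\|z_t\|_6^2\preceq d\sum_t(1+\kappa^{-1/3}\delta_t^4)\lesssim
n^2\kappa$, and Eq.~(\ref{eq:M1}) gives the bound on $s$.

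For $Q$, fix a unit $a\perp\chi$. Put $X=|\ip a\xi|^2\le d$,
$Z_t=|\ip a{z_t}|^2\le X/\kappa$, and $\lambda=(d+\ell)/(4n)$, so that
$\lambda Z_t\le(X+\ell)/4$. Lemma~\ref{lem:int} and $|w|^2\le\sqrt\kappa$ give
\begin{equation*}
\E_tZ_t\lesssim1+|w|^2\ell\lesssim1,\qquad
\E_t\big[Z_t^2e^{X/4}\big]\lesssim\ell+|w|^2/\kappa\lesssim\kappa^{-1/2}.
\end{equation*}
We use $e^x\le1+x+x^2e^x$ for $x\ge0$, and $\lambda\le\kappa(1+\ell)$, to get
\begin{equation*}
\E_te^{\lambda Z_t}\le1+O(\lambda+\lambda^2\kappa^{-3/4})\le e^{K_0\lambda}
\end{equation*}
with a universal $K_0$. Hence
$\Pr(\sum_tZ_t>Kn/2)\le e^{-(d+\ell)(K/2-K_0)/4}$. By the Cauchy--Schwarz
inequality, $\|Q\|\le\|\sum_t\proj{z_t}\|$. The latter is at most twice the
maximum of $\sum_tZ_t$ over $a$ in a $1/4$-net with at most $9^{2d}$ points. A
union bound proves the claim for a sufficiently large universal $K$.
\end{proof}

We next show that rule [{\bf F.2}] reduces a squeezing as large as order $N$ to
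order $d$.

\begin{lemma}\label{lem:C}
Condition on blocks $A$ and $B$, and write $\psi=c(u_A+w)$ with $w\perp u_A$.
If $|w|\le1/4$ and $\|Y_0\|\le L_1$, then
\begin{equation*}
\|r_C\|_2\lesssim\sqrt{Nd}\,|w|^2+N|w|^3,\qquad
\|s_C\|_6\lesssim\sqrt{Nd}+N|w|,\qquad
\|Y_0+Q_C\|_2\lesssim d+N|w|^6 .
\end{equation*}
\end{lemma}

\begin{proof}
An outcome of $\mathcal B(S)$ is $\xi=u_A+z$, so the cutoff in
Eq.~(\ref{eq:expand}) is inactive. Let $\pi_S$ be the law of $V_\pm Oe_1$. It is
symmetric under $z\to-z$ and has uniformly subgaussian marginals. Moreover,
$|z|^2=m$ and
\begin{equation*}
\int zz^Td\pi_S=\tfrac12\big(V_+V_+^T+V_-V_-^T\big)=S .
\end{equation*}
With $\eta=\ip wz$, the outcome has law $|c|^2|1+\eta|^2d\pi_S$, which is also
uniformly subgaussian. The remainder is $r_t=z\eta^2/(1+\eta)$. Terms odd in
$z$ integrate to zero under $\pi_S$, so
\begin{equation*}
\E_t|r_t|^2\lesssim d|w|^4,\qquad|\E_tr_t|\lesssim|w|^3,\qquad
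|\E_tz|\lesssim|w|,\qquad\|\E_tzz^T-S\|\lesssim|w|^2 .
\end{equation*}
Equation~(\ref{eq:M1}) gives the first two claims, and Eq.~(\ref{eq:M2}) gives
$\|Y_j\|_6\lesssim\sqrt{L_jd}+d+L_j|w|^2$ for $j\ge1$.

Since $\|Y_0\|\le L_1$, Eq.~(\ref{eq:feedback}) telescopes to
\begin{equation*}
Y_0+Q_C=Y_J+\sum_{j=1}^{J-1}Y_j\,\one\big(\|Y_j\|>L_{j+1}\big).
\end{equation*}
We have $L_J\le d$, so $\|Y_J\|_2\lesssim d$. For $j<J$, the halving schedule
gives $L_{j+1}\ge L_j/3$ and $L_j\ge2^{J-j-2}d$. The $j$th summand has operator
norm at most $9\|Y_j\|^3/L_j^2$, so its $L^2$ norm is
$O(d\sqrt{d/L_j}+L_j|w|^6)$. Summing over $j$ proves the last claim.
\end{proof}

We now combine the blocks. Write $\psi=c(u_A+w)=c'(u_B+w')$ with $w\perp u_A$
and $w'\perp u_B$. Let $\theta=\max\{|w|,|w'|\}$, with $\theta=\infty$ if
$cc'=0$. Define the event
\begin{equation*}
\mathcal G=\{\theta\le\kappa^{1/4},\ \|Q_A\|\le Kn,\ \|Q_B\|\le Kn\}.
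\end{equation*}
Given $\psi$, blocks $A$ and $B$ are independent, so Lemma~\ref{lem:AB} applies
to each of them conditionally on the other. Together with
Eq.~(\ref{eq:pilot}), it gives $\Pr(\mathcal G^c)\lesssim\kappa^9$.
Equation~(\ref{eq:pilot}) also gives
$\|\theta\one_{\mathcal G}\|_p\lesssim\sqrt\kappa$, and shows that $\Lambda$ has
bounded moments of every order on the event where the lemma applies. On
$\mathcal G$ we have $\|Y_0\|\le2Kn\le L_1$, so Lemma~\ref{lem:C} applies too.

On $\mathcal G$, take $c>0$; this does not affect $|\Pi_{\est}g|$. Since
$|u_A-u_B|\le2\theta$,
\begin{equation*}
c'/c=\ip{u_B}{u_A}+\ip{u_B-u_A}{w}=1+O(\theta^2).
\end{equation*}
The contribution $g_A$ of block $A$ to $g$ obeys $\ip\psi{g_A}=n$, which means
that $\bar c'g_A=(n-\ip{w'}{T_A})u_B+T_A$. Therefore
\begin{equation*}
T_{\rm tot}:=c\,\Pi_{u_A}g=T_B+T_C+\Pi_{u_A}(nu_B+T_A)
+O(\theta^2|T_A|+N\theta^3).
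\end{equation*}
Because $Q_A(u_B)=0$, we have $Q_A(u_A+w)=(\bar c'/c)Q_A(w')$. Hence
$Q_A(w')=Q_A(u_A)+Q_A(w)+O(N\theta^3)$. We insert Eq.~(\ref{eq:T}) for each
block and compare with Eq.~(\ref{eq:est}). The error
$\mathcal E=T_{\rm tot}-Nb$ and the correction $b$ then satisfy
\begin{align*}
|\mathcal E|&\lesssim\theta\|Y_0+Q_C\|+|r_A|+|r_B|+|r_C|+\theta^2|s_A|
+N\theta^3,\\
N|b|&\lesssim|s_A|+|s_B|+|s_C|+N\theta .
\end{align*}
Lemmas~\ref{lem:AB} and \ref{lem:C} give
$\|\mathcal E\one_{\mathcal G}\|_2\lesssim N\kappa^{3/2}$ and
$\|b\one_{\mathcal G}\|_6\lesssim\sqrt\kappa$. From $\ip\psi g=N$ we get
\begin{equation*}
cg=N(u_A+b)+\mathcal E-\ip w{Nb+\mathcal E}\,u_A .
\end{equation*}
The projector $\Pi_{\est}$ removes the first term, and
$|\Pi_{\est}u_A|\le\min\{1,|b|\}$. Thus
$|\Pi_{\est}g|\lesssim|\mathcal E|+N\theta|b|^2$. By H\"older's inequality,
the contribution of $\mathcal G$ satisfies Eq.~(\ref{eq:goal}).

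It remains to treat $\mathcal G^c$. Each term $\xi_t/\ip\psi{\xi_t}$ has
conditional mean $\psi$ and conditional second moment at most $d$. In blocks
$A$ and $B$, its conditional third moment is at most
$4d^{3/2}\int|\ip\psi\xi|^{-1}d\sigma\lesssim d^{3/2}$. By Eq.~(\ref{eq:M1}),
$\|g_A+g_B\|_3\lesssim N$ and $\E[\,|g_C|^2\mid A,B\,]\lesssim N^2$. The event
$\mathcal G$ is determined by $A$ and $B$, so
\begin{equation*}
\E\big[|g|^2\one_{\mathcal G^c}\big]\lesssim N^2\Pr(\mathcal G^c)^{1/3}
\lesssim N^2\kappa^3 .
\end{equation*}
This proves Eq.~(\ref{eq:goal}) and part (a).\hfill$\square$

{\em Accuracy limit.}---We prove (b). Suppose that the first
$t_0=\lceil d/18\rceil$ copies are measured sequentially. After refinement, the
POVM of shot $t\le t_0$ has the form $\proj{\phi_t}\,dM$. Here $\phi_t$ is a
unit vector, and $M$ is a measure of total mass $d$ that depends on the past.
The polynomial $f$ is divisible by $\prod_{t\le t_0}\ip{\phi_t}\psi$. Define
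\begin{equation*}
a_t=\ip{\phi_t}\psi,\qquad y_t=\ip{\phi_t}{\est}\ip{\est}\psi,\qquad
W_t=\max\{0,\,1-2\operatorname{Re}(y_t/a_t)\}.
\end{equation*}
The next lemma shows that these factors impose a cost, whatever is measured
later. Its proof uses the Blaschke-product part of Carleson's formula for the
Dirichlet integral~\cite{Carleson}.

\begin{lemma}\label{lem:zeros}
$D\ge\sum_{t\le t_0}\E W_t$.
\end{lemma}

\begin{proof}
Fix $\omega$ and $\psi$, and put
$\psi_\zeta=\ip{\est}{\psi}\est+\zeta\,\Pi_{\est}\psi$. The polynomial
$\Phi(\zeta)=f(\psi_\zeta)=\sum_kf_k(\psi)\zeta^k$ has the factors
$y_t+\zeta(a_t-y_t)$. Let $\zeta_t$ range over the zeros of these factors that
lie in the open unit disk. Write
\begin{equation*}
\Phi(\zeta)=\tilde\Phi(\zeta)\prod_t\frac{\zeta-\zeta_t}{1-\bar\zeta_t\zeta},
\end{equation*}
where $\tilde\Phi$ is a polynomial. On $|\zeta|=1$ we have
$|\Phi|=|\tilde\Phi|$, and differentiation gives
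\begin{equation*}
\overline{\Phi}\,\zeta\Phi'=\overline{\tilde\Phi}\,\zeta\tilde\Phi'
+|\Phi|^2\sum_t\frac{1-|\zeta_t|^2}{|\zeta-\zeta_t|^2}.
\end{equation*}
The last sum equals $\sum_{t\le t_0}W_t$ evaluated at $\psi_\zeta$, because
$1-2\operatorname{Re}(y/a)=(|a-y|^2-|y|^2)/|a|^2$. The circle average of the
left side is $\sum_kk|f_k(\psi)|^2$. That of the first term on the right is
nonnegative, by the same formula. We integrate over $\psi$ and $\omega$, using
the invariance of $d\psi$ under $\psi\mapsto\psi_\zeta$.
\end{proof}

Fix $t\le t_0$, and set $\gamma=10^{-6}$ and $\tau=\gamma/N$. Let
$\mathcal A_t$ be the event that $W_t\ge1$ or $|\ip{\est}\psi|^2\le6\tau$. We
bound its probability by a Le Cam argument with four nearly indistinguishable
states. Write $\psi=\psi_\perp+a\phi_t$ with $\psi_\perp\perp\phi_t$, suppose
that $0<|a|^2\le\tau$, and put
\begin{equation*}
\psi^{(j)}=\psi_\perp+i^ja\,\phi_t,\qquad j=0,1,2,3 .
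\end{equation*}

For every output $\est$, the event $\mathcal A_t$ holds for at least one
$\psi^{(j)}$. Indeed, if $|\ip{\est}{\psi_\perp}|<\sqrt2|a|$, the fidelity is at
most $(1+\sqrt2)^2\tau\le6\tau$. Otherwise let $\beta=|\ip{\phi_t}{\est}|\le1$.
At $\psi^{(j)}$ we have $y_t/a_t=\beta^2+i^{-j}Z$, where
$Z=\ip{\phi_t}{\est}\ip{\est}{\psi_\perp}/a$ and $|Z|\ge\sqrt2\beta$. For some
$j$, $\operatorname{Re}(i^{-j}Z)\le-\beta$, and then $W_t\ge1$.

Given the first $t$ outcomes, the laws of $\est$ under $\psi^{(j)}$ and
$\psi^{(0)}$ differ in total variation by at most
\begin{equation*}
\big[1-|\ip{\psi^{(j)}}{\psi^{(0)}}|^{2N}\big]^{1/2}
\le\big[1-(1-2\tau)^{2N}\big]^{1/2}\le2\sqrt\gamma\le\tfrac16 .
\end{equation*}
The four conditional probabilities of $\mathcal A_t$ thus sum to at least
$1/2$. Let $q(\psi)=\prod_{t'<t}\ip{\phi_{t'}}\psi$, and let $\nu_{<t}$ be the
reference measure of the earlier outcomes, so that $\int[q]\,d\nu_{<t}=1$. Haar
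invariance gives
\begin{equation}
\Pr(\mathcal A_t)\ge\frac18\int d\nu_{<t}\int dM
\int_{|a|^2\le\tau}|a|^2\min_j|q(\psi^{(j)})|^2\,d\psi .
\label{eq:four}
\end{equation}

The degree of $q$ is $k=t-1<d/18$. Write $q=\sum_{l=0}^kq_l$, where $q_l$ has
degree $l$ in $a$. Under the weight $|q_l|^2$, the variable $x=|a|^2$ has law
${\rm Beta}(l+1,k-l+m)$. Let $I_l$ be the mean of $x\one(x\le\tau)$ under this
law. The ratio of the densities for $l+1$ and $l$ is
$(k-l+m-1)x/[(l+1)(1-x)]$, which is at most $1$ for $x\le\tau$. Hence
\begin{equation*}
I_l\le I_0=\int_0^\tau(k+m)\,x(1-x)^{k+m-1}dx,\qquad I_0\ge m\tau^2/4 .
\end{equation*}
We have
$\min_j|q(\psi^{(j)})|^2\ge\frac12|q_0|^2-\sum_j|(q-q_0)(\psi^{(j)})|^2$. By
orthogonality, the innermost integral in Eq.~(\ref{eq:four}) is at least
\begin{equation*}
\frac{I_0}2[q_0]-4I_0\sum_{l\ge1}[q_l]
\ge\frac{I_0}2\Big([q]-9\sum_ll\,[q_l]\Big).
\end{equation*}
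By Eq.~(\ref{eq:deriv}) in degree $k$,
$\sum_ll[q_l]=[\partial_{\phi_t}q]/(k+m)$. This is a Hermitian form in $\phi_t$
with trace $k[q]$, so its integral against $M$ is $k[q]$. Since $d-9k\ge d/2$,
\begin{equation}
\Pr(\mathcal A_t)\ge\frac{I_0(d-9k)}{16}\ge\frac{dm\gamma^2}{128N^2}.
\label{eq:At}
\end{equation}

It remains to subtract the probability of a very small fidelity. In the $k$th
component of the mixture in Lemma~\ref{lem:id}, the fidelity is distributed as
the $j$th smallest of $N+m$ independent uniform variables, with $j=N-k+1$. If
$k<N/2$, then $j\ge3$ and $j!\ge N^2/4$. The fidelity is then at most $6\tau$
with probability at most $(12\gamma)^j/j!\le4(12\gamma)^3/N^2$. The components
with $k\ge N/2$ have total weight at most $2D/N$. With our value of $\gamma$,
\begin{equation*}
\Pr\big(|\ip{\est}\psi|^2\le6\tau\big)\le\frac{\gamma^2}{128N^2}+\frac{2D}N .
\end{equation*}
As $dm\ge2$, Eq.~(\ref{eq:At}) gives
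$\E W_t\ge dm\gamma^2/(256N^2)-2D/N$. Lemma~\ref{lem:zeros} and $t_0\le N$ now
yield
\begin{equation*}
3D\ge\frac{t_0\,dm\,\gamma^2}{256N^2}\gtrsim\frac{d^3}{N^2}.
\end{equation*}
By Eq.~(\ref{eq:id}), this proves part (b).\hfill$\square$

{\em Comparison and consequences.}---Table~\ref{tab:comparison} compares the
theorem with earlier results. For the qubit task of Ref.~\cite{Lee2020}, the
optimal sequential infidelity is
\begin{equation}
\epsilon=\frac1{N+2}+\Theta(N^{-3}).
\end{equation}

\begin{table}[t]
\centering
\tabcolsep=0.1in
\begin{tabular}{l l l c}
\hline\hline
Method & Infidelity & Status & Dim \\
\hline
SSML~\cite{Lee2020} & $O(N^{-0.983})$ & experimental fit & 2 \\
Two-stage adaptive~\cite{Gill,Bagan} & $[1+o(1)]/N$ & $N\to\infty$ & 2 \\
Random bases~\cite{Hayashi} & $[1+o(1)](d-1)/N$ & $N\to\infty$ & fixed $d$ \\
Displaced null~\cite{Girotti} & $[1+o(1)](d-1)/N$ & $N\to\infty$ & fixed $d$ \\
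Adaptive Fisher-symmetric~\cite{Vargas} & $[1+O((d^2/N)^{2/3})](d-1)/N$
 & asymptotic, $N\gg d^2$ & $d$ \\
This work & $[1+\Theta((d/N)^2)]\,\epsilon_0$ & all $N\ge d$, tight & $d$ \\
\hline
Collective~\cite{Massar,Hayashi,Bruss} & $\epsilon_0=(d-1)/(N+d)$ & exact & $d$ \\
\hline\hline
\end{tabular}
\caption{\label{tab:comparison} Accuracy of single-copy methods for pure
states, and the collective benchmark. The entry for Ref.~\cite{Vargas} is the
main term of a high-probability bound.}
\end{table}

We next count the copies that a collective measurement saves. For $j\ge1$,
\begin{equation*}
\epsilon_0(N)-\epsilon_0(N+j)=\frac jm\,\epsilon_0(N)\,\epsilon_0(N+j).
\end{equation*}
By (a), $N+j$ sequential shots are at least as accurate as any measurement on
$N$ copies whenever $j\ge c_2m\epsilon_0(N)$. Conversely, if they are as
accurate and $j\le N$, then (b) and $\epsilon_0(N+j)\ge\epsilon_0(N)/2$ give
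$j\ge c_1m\epsilon_0(N)/4$. The number of additional copies needed is therefore
$\Theta(\lceil d^2/N\rceil)$ for all $N\ge d$. It is exactly one for
$N\ge c_2d^2$.

Hayashi's question was posed for the squared Fubini--Study distance
$\mathcal L(x)=\arcsin^2\sqrt x$, where $x$ is the infidelity. Let $x_k$ be the
$(m+k)$th smallest of $N+m$ independent uniform variables. By
Lemma~\ref{lem:id}, the mean loss is $\sum_kp_k\E\mathcal L(x_k)$. The optimal
collective measurement has $f\propto\ip{\est}{\psi}^N$, and hence $p_0=1$. The
function $\mathcal L$ is convex, with $\mathcal L'\ge1$ and
$\mathcal L(1)=\pi^2/4$, so
\begin{equation*}
\frac{k}{N+d}\le\E[\mathcal L(x_k)-\mathcal L(x_0)]
\le\frac{\pi^2}4\,\E\frac{x_k-x_0}{1-x_0}=\frac{\pi^2}4\frac k{N+1}.
\end{equation*}
The excess loss is thus of order $D/N$, and its sequential optimum is again
$\Theta(\epsilon_0^3)$. Reference~\cite{Hayashi} considered separate
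measurements that are fixed in advance. When feedback is allowed, they agree
with the collective optimum at second order and differ from it at third order.

{\em Summary and discussions.}---We have shown that sequential single-shot
measurements learn a pure state with optimal mean infidelity
$\epsilon_0+\Theta(\epsilon_0^3)$, in every dimension and for every $N\ge d$.
Feedback removes the second-order loss by avoiding nearly orthogonal outcomes
and cancelling the accumulated squeezing. A third-order loss is already forced
by the first $\lceil d/18\rceil$ shots, and for a qubit by the first shot alone.

The result has several limitations. Our method needs calibrated, noiseless
measurements and a known $N$, so it does not share the tolerance of SSML to
miscalibrated optics. For $d>2$ it resolves all $d$ outcomes of a basis. The
constants have not been optimized, and we make no claim about performance in a
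particular experiment. The lower bound does not cover protocols that store a
partially measured copy and return to it later. The sharp coefficient of
$\epsilon_0^3$ remains to be found, as does the best accuracy attainable
without calibration.

\end{document}
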